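\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\let\geq\geqslant
\let\leq\leqslant
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{On strong solvability of Tanaka's equation with rough and jump perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tanaka's equation with an additive perturbation is studied. For a non-random perturbation, pathwise uniqueness is proved under an integral test on its increments. The test is met by a generic continuous function and by explicit Weierstrass functions, which answers two questions of Prokaj. Necessary and sufficient conditions for strong solvability are obtained for all L\'evy perturbations and for all continuous centered Gaussian perturbations with stationary increments.
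\end{abstract}

\section{Introduction}

Suppose that $W$ is a standard Wiener process on a probability space $(\Omega,\mathcal{F},\PP)$ with a complete right-continuous filtration $\mathbb{F}=(\mathcal{F}_t)$. Let $Z$ be a real cadlag process which starts from zero and is independent of $W$. We study the perturbed Tanaka equation
\begin{equation}\label{eqX}
X_t=x+\int_0^t\sgn(X_{s-})\,dW_s+Z_t,\qquad t\geq0,
\end{equation}
where $\sgn x=1$ for $x>0$ and $\sgn x=-1$ for $x\leq0$. If a path of $Z$ is fixed and $f=-Z$, then the shifted process $Y=X-Z$ solves the equation with a moving threshold
\begin{equation}\label{eqY}
Y_t=y+\int_0^t\sgn\big(Y_s-f(s)\big)\,dW_s,\qquad t\geq0,
\end{equation}
with $y=x$. Every solution of (\ref{eqY}) is a Wiener process, and $dW=\sgn(Y-f)\,dY$. So strong solvability means that $Y$ can be recovered from this transform of it.

For $Z=0$, equation (\ref{eqX}) is the classical example of an equation which has a weak solution but no strong one (see \cite{RY}). The cause is the change of sign: by Nakao's theorem \cite{Na}, pathwise uniqueness holds for a diffusion coefficient of bounded variation which is bounded below by a positive constant.

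In \cite{Pr}, Prokaj proved that pathwise uniqueness is restored if $Z$ is a non-zero multiple of a Wiener process. More generally, he treated $dX=\sgn(X)\,dM+dN$, where $M,N$ are orthogonal continuous local martingales and $d\langle M\rangle\leq c\,d\langle N\rangle$, and he showed that this domination cannot simply be omitted. His theorem is the main tool in the strong solution of Yor's problem of hiding a drift \cite{PS}.

In \cite{FIKP} and \cite{BBO}, the result was extended to more general coefficients, including all coefficients of bounded variation. The skew and the one-sided Tanaka equations were considered in \cite{IK} and \cite{KSS}. In all these papers the perturbation that restores uniqueness contains a continuous martingale. Rough non-random perturbations of equations with multiplicative noise were used in \cite{GH}, where the multiplicative noise is smoother than a Wiener process, and in \cite{BH}, where weak solutions are constructed.

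Let $\mathcal{H}$ be the set of all $f\in C[0,\infty)$ for which pathwise uniqueness holds for (\ref{eqY}) with $y=0$. By Prokaj's theorem, $\mathcal{H}$ has full Wiener measure. At the end of the introduction of \cite{Pr} (where $w=-f$), two problems are raised. The first is to exhibit an element of $\mathcal{H}$ without using randomness. The second is to decide whether $\mathcal{H}$ is of the first Baire category, which is suggested there as a possible reason for the difficulty of the first problem.

In this paper both problems are solved. We prove that pathwise uniqueness holds for (\ref{eqY}) whenever
\[
\int_0^1\frac{|f(t+s)-f(t)|\wedge\sqrt{s}}{s^{3/2}}\,ds=\infty\qquad\text{for almost every }t,
\]
and that this condition is also necessary if $f$ is H\"older continuous of order $1/2$. It follows that $\mathcal{H}$ is residual and contains $\sum_{n\geq1}10^{-n}\cos(100^nt)$. We then find exactly which L\'evy processes, and which continuous centered Gaussian processes with stationary increments, make (\ref{eqX}) strongly solvable. For a L\'evy process with characteristic exponent $\psi$ the condition is
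\[
\int_1^\infty\frac{\sqrt{\operatorname{Re}\psi(\xi)}}{\xi^2}\,d\xi=\infty .
\]
Thus no stable process of index $\alpha<2$ restores uniqueness, but some pure jump processes do. A fractional Brownian motion does so if and only if its Hurst index is at most $1/2$.

As in \cite{Pr}, we work with the half-sum and the half-difference of two solutions. The argument of \cite{Pr} sums the increments of the noise over the excursions of the half-difference, and it depends on the martingale property of the noise. We use instead two estimates which hold for every cadlag $f$: a bound for a double layer heat potential on the graph of $f$ (Lemma \ref{double}) and a monotonicity formula (Lemma \ref{mono}).

Section 2 contains the notation and the main results. In Section 3, two estimates for the Wiener process are derived. Equation (\ref{eqY}) is treated in Section 4 (uniqueness) and Section 5 (absence of strong solutions). In the last section we pass to random perturbations.

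\section{Notation, solutions and main results}

\subsection{Notation}

We write $|A|$ for the Lebesgue measure of $A\subset\mathbf{R}$ and
\[
p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}.
\]
Primes on $p_t$ denote derivatives in $x$. Positive constants, which may change from line to line, are denoted by $C$ and $c$. We put
\[
h_j=2^{-j},\qquad I_j=(h_j,2h_j],\qquad j\geq1 .
\]

Throughout, $f$ is a real cadlag function on $[0,\infty)$. We set $g_t(u)=f(t+u)-f(t)$ and
\[
D_f(t)=\int_0^1\big(|g_t(u)|\wedge\sqrt{u}\big)\frac{du}{u^{3/2}},\qquad
D_f^*(t)=\int_0^1\sup_{v\leq u}|g_t(v)|\,\frac{du}{u^{3/2}} .
\]
Clearly, $D_f\leq D_f^*$, and neither function changes when $f$ is replaced by $-f$.

\subsection{Solutions}

\begin{definition}\label{def}
A solution of \emph{(\ref{eqY})} is a pair of $\mathbb{F}$-adapted continuous processes $(Y,W)$ satisfying \emph{(\ref{eqY})}, where $W$ is an $\mathbb{F}$-Wiener process. It is strong if $Y$ is adapted to the completed filtration of $W$.

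A solution of \emph{(\ref{eqX})} is an $\mathbb{F}$-adapted triple $(X,W,Z)$ satisfying \emph{(\ref{eqX})}, where $Z$ has the given law and $W$ is a Wiener process with respect to $(\mathcal{F}_t\vee\sigma(Z))$. It is strong if $X$ is adapted to the completed filtration of $(W,Z)$.

Pathwise uniqueness means that two solutions with the same filtration, driving processes and initial point are indistinguishable.
\end{definition}

\begin{remark}\label{rem}
\emph{(a) If $(W,Z)$ is an $\mathbb{F}$-L\'evy process with independent components, then $W$ is automatically a Wiener process for $(\mathcal{F}_t\vee\sigma(Z))$. So for L\'evy perturbations Definition \ref{def} covers the usual notion of a solution.}

\emph{(b) A solution of (\ref{eqY}) is obtained by taking a Wiener process $Y$ started at $y$ and setting $W=\int\sgn(Y-f)\,dY$. By L\'evy's characterization, every solution has this form, so the law of $(Y,W)$ is unique. Hence, by the Yamada--Watanabe theorem (\cite{RY}, Chapter IX), pathwise uniqueness implies that every solution is strong, and it fails if there is no strong solution.}
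\end{remark}

\subsection{Main results}

We begin with non-random perturbations.

\begin{theorem}\label{thU}
Let $D_f(t)=\infty$ for almost every $t>0$.

Then, for every $y$, pathwise uniqueness holds for \emph{(\ref{eqY})} and the solution is strong.
\end{theorem}

\begin{theorem}\label{thN}
Assume that one of the following conditions holds:

\emph{(i)} $D_f^*<\infty$ on a set of positive measure;

\emph{(ii)} $f$ is locally H\"older continuous of order $1/2$ and $D_f<\infty$ on a set of positive measure.

Then, for every $y$, equation \emph{(\ref{eqY})} has no strong solution and pathwise uniqueness fails.
\end{theorem}

\begin{remark}
\emph{Condition (i) holds if $f$ has locally bounded variation or is locally H\"older continuous of order greater than $1/2$. The two theorems give a necessary and sufficient condition in the H\"older class of order $1/2$. For a general $f$ they leave undecided the case where $D_f^*=\infty$ a.e.\ and $D_f<\infty$ on a set of positive measure. For the random perturbations considered below, this case has probability zero.}
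\end{remark}

The next statement answers the questions of \cite{Pr}.

\begin{corollary}\label{cor}
\emph{(a)} The set $\mathcal{H}$ contains a dense $G_\delta$ subset of $C[0,\infty)$, endowed with the topology of locally uniform convergence. In particular, $\mathcal{H}$ is not of the first category.

\emph{(b)} Let $(a_n)$ be a bounded real sequence and
\[
f(t)=\sum_{n\geq1}a_n10^{-n}\cos(100^nt).
\]
Then $f\in\mathcal{H}$ if and only if $\sum|a_n|=\infty$.
\end{corollary}

For equation (\ref{eqX}) we have the following two criteria.

\begin{theorem}\label{thL}
Let $Z$ be a L\'evy process with $\E e^{i\xi Z_t}=e^{-t\psi(\xi)}$, and let $x\in\mathbf{R}$.

Then \emph{(\ref{eqX})} has a strong solution if and only if
\begin{equation}\label{testL}
\int_1^\infty\frac{\sqrt{\operatorname{Re}\psi(\xi)}}{\xi^2}\,d\xi=\infty .
\end{equation}
Moreover, \emph{(\ref{testL})} implies pathwise uniqueness.
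\end{theorem}

\begin{remark}
\emph{Condition (\ref{testL}) holds if $Z$ has a Gaussian component, so Theorem 1 of \cite{Pr} is a borderline case. It fails if $\operatorname{Re}\psi(\xi)=O(|\xi|^\alpha)$ at infinity for some $\alpha<2$. For the pure jump process with L\'evy measure
\[
|z|^{-3}\big(\log(1/|z|)\big)^{-1-\gamma}1_{|z|<1/2}\,dz,\qquad\gamma>0,
\]
the function $\operatorname{Re}\psi(\xi)$ is of order $\xi^2(\log\xi)^{-\gamma}$, so a strong solution exists exactly when $\gamma\leq2$.}
\end{remark}

\begin{theorem}\label{thG}
Let $Z$ be a continuous centered Gaussian process with stationary increments, let $\sigma(s)=(\E Z_s^2)^{1/2}$, and let $x\in\mathbf{R}$.

Then \emph{(\ref{eqX})} has a strong solution if and only if
\begin{equation}\label{testG}
\int_0^1\frac{\sigma(s)}{s^{3/2}}\,ds=\infty .
\end{equation}
Moreover, \emph{(\ref{testG})} implies pathwise uniqueness. In particular, for a fractional Brownian motion with Hurst index $H$, a strong solution exists if and only if $H\leq1/2$.
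\end{theorem}

\section{Estimates for the Wiener process}

For $r,v>0$ and $x\in\mathbf{R}$, let
\begin{equation}\label{kappa}
\kappa_r(v,x)=-\frac14\int_{-1}^1(1-\eta^2)\,p_v''(x-\eta r)\,d\eta .
\end{equation}

\begin{lemma}\label{kernel}
The following assertions hold:

\emph{(i)} $\kappa_r(v,x)\leq\kappa_r(v,0)$ for all $x$, and $\kappa_r(v,x)\leq0$ if $|x|\geq r+\sqrt{v}$;

\emph{(ii)} for every $M>0$ there is $c(M)>0$ such that $\kappa_r(v,0)\geq c(M)r^{-3}$ if $v\leq Mr^2$;

\emph{(iii)} for every $\varepsilon>0$,
\[
\int_\varepsilon^\infty\kappa_r(v,0)\,dv=\frac12\int_{-1}^1(1-\eta^2)\,p_\varepsilon(\eta r)\,d\eta .
\]
\end{lemma}

\begin{proof}
Two integrations by parts give
\[
2r^3\kappa_r(v,x)=\int_{-r}^rp_v(x-z)\,dz-r\big[p_v(x-r)+p_v(x+r)\big].
\]
In particular, $\kappa_r(v,0)>0$. Also, $\kappa_r(v,x)=a^{-3}\kappa_{r/a}(v/a^2,x/a)$ for $a>0$.

(i) By scaling, we may take $v=1$. The function $J(x)=2r^3\kappa_r(1,x)$ is even, and
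\[
J'(x)=\sqrt{2/\pi}\;e^{-(x^2+r^2)/2}\big[rx\cosh(rx)-(1+r^2)\sinh(rx)\big].
\]
The function $z^{-1}\tanh z$ decreases from $1$ to $0$ on $(0,\infty)$. So on $(0,\infty)$ the function $J$ first decreases and then increases to its limit $0$. Since $J(0)>0$, its maximum is at the origin. The second claim follows from (\ref{kappa}), because $p_v''(z)\geq0$ for $|z|\geq\sqrt{v}$.

(ii) The function $\kappa_1(v,0)$ is positive and continuous, and it tends to $1/2$ as $v\to0$. It remains to use scaling.

(iii) This follows from $p_v''=2\partial_vp_v$.
\end{proof}

The next lemma is a version of the classical test for a one-sided moving boundary (see \cite{DE}, \cite{Uc}). We use optional stopping, as in \cite{No}, and give a full proof because our boundary need not be monotone. Let $B$ be a Wiener process started at $0$.

\begin{lemma}\label{barrier}
For every $C_0\geq1$ there is $\varepsilon_0>0$ with the following property. Let $\delta>0$, and let $b\geq0$ be a cadlag function on $[0,2\delta]$ such that
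\begin{equation}\label{slow}
b(v)\geq b(u)-C_0\sqrt{v-u}\qquad\text{for }u<v
\end{equation}
and $\int_0^{2\delta}b(u)u^{-3/2}du\leq\varepsilon_0$.

Then there are $\rho,c>0$, depending only on $\delta$, such that for $0<h\leq\delta/4$ and $\delta/2\leq\delta'\leq\delta$,
\[
\PP\big(B_u>2\sqrt{h}+b(u)\text{ for all }u\in[h,\delta'],\ B_{\delta'}\geq\rho\big)\geq c\sqrt{h}.
\]
\end{lemma}

\begin{proof}
If $b(u)>\sqrt{u}/16$ for some $u\in(0,\delta]$, then by (\ref{slow}) we have $b\geq\sqrt{u}/32$ on $[u,u+u/(32C_0)^2]$. The integral of $b(v)v^{-3/2}$ is then at least a constant $c(C_0)$. So, taking $\varepsilon_0$ small, we have
\[
b(u)\leq\sqrt{u}/16,\qquad0<u\leq\delta .
\]

Let $R_u=B_u-2\sqrt{h}$. The probability that $R_h\in[2\sqrt{h},3\sqrt{h}]$ is an absolute positive constant. From now on we condition on $R_h=x$, with $x$ in this interval. Let $\tau$ be the first time $u\geq h$ at which $R_u\leq b(u)$, and let $\tau_0\geq\tau$ be the first zero of $R$ after $h$. The transition density of the Wiener process killed at zero satisfies
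\[
q_v(x,z)=p_v(x-z)-p_v(x+z)\leq xzv^{-3/2}.
\]
Hence, for
\[
\mathcal{I}=\int_{2h}^{2\delta}1_{\{u<\tau_0,\;R_u\leq b(u)\}}\frac{du}{R_u},
\]
we have
\[
\E\mathcal{I}\leq x\int_{2h}^{2\delta}b(u)(u-h)^{-3/2}du\leq3\varepsilon_0x .
\]

Suppose that $2h<\tau\leq\delta'$ and $z=R_\tau>0$. Then $z\leq b(\tau)\leq\sqrt{\delta}$. For $0<v\leq z^2/4C_0^2$ we have $\tau+v\leq2\delta$ and, by (\ref{slow}), $b(\tau+v)\geq z/2$. By the strong Markov property and scaling,
\[
\E[\mathcal{I}\,|\,\mathcal{F}_\tau]\geq\int_0^{z^2/4C_0^2}\int_0^{z/2}q_v(z,z')\frac{dz'}{z'}\,dv=c(C_0)\,z .
\]
Thus $\E[R_\tau;2h<\tau\leq\delta']\leq x/8$ if $\varepsilon_0$ is small. Also, $\E[R_\tau;\tau\leq2h]\leq\sqrt{2h}/16\leq x/8$. By optional stopping,
\[
\E[R_{\delta'};\tau>\delta']\geq3x/4 .
\]

Since $\delta'-h\geq\delta/4$, the bound on $q$ gives
\[
\E[R_{\delta'};\tau_0>\delta',R_{\delta'}<\rho]\leq Cx\rho^3\delta^{-3/2}.
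\]
Since $\PP(\tau_0-h>v)\leq x/\sqrt{v}$, we also have
\[
\E[R_{\delta'}^2;\tau_0>\delta']=x^2+\E(\tau_0\wedge\delta'-h)\leq4x\sqrt{\delta}.
\]
So, for a small $\rho=\rho(\delta)$, we get $\E[R_{\delta'};\tau>\delta',\rho\leq R_{\delta'}\leq1/\rho]\geq x/2$. Therefore
\[
\PP(\tau>\delta',R_{\delta'}\geq\rho)\geq\rho x/2\geq\rho\sqrt{h},
\]
and the assertion follows.
\end{proof}

\section{Non-random perturbation. Uniqueness}

In this section, $Y$ and $Y'$ are two solutions of (\ref{eqY}) with the same $W$ and $y$. We put
\[
m=\tfrac12(Y+Y'),\qquad r=\tfrac12|Y-Y'|,\qquad U=m+r,\qquad V=m-r,
\]
and
\[
\chi_s=1_{\{V_s\leq f(s)<U_s\}},\qquad\gamma_s=\sup\{u\leq s:\ r_u=0\}.
\]
Since $\{U,V\}=\{Y,Y'\}$, the sum of the laws of $U_t$ and $V_t$ has density $2p_t(\cdot-y)$.

The signs of $Y_s-f(s)$ and $Y'_s-f(s)$ differ exactly when $\chi_s=1$. By Tanaka's formula,
\[
dr=\chi\,dW+d\ell,\qquad dm=(1-\chi)\sgn(Y-f)\,dW,
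\]
where $\ell$ is continuous and increasing and $d\ell$ is carried by $\{r=0\}$.

If $r_s=0$, $m_s\neq f(s)$ and $f$ is continuous at $s$, then $\chi=0$ near $s$. In this case $Y-Y'$ and $\ell$ are constant near $s$. As $f$ has only countably many jumps, we conclude that
\begin{equation}\label{supp}
r_s=0,\qquad\gamma_s=s,\qquad m_s=f(s)\qquad d\ell\text{-a.e.}
\end{equation}
For a smooth function $\Phi(s,m,r)$ with bounded derivatives, It\^o's formula reads
\begin{equation}\label{ito}
d\Phi(s,m_s,r_s)=\mathcal{A}\Phi\,ds+\Phi_r(s,f(s),0)\,d\ell_s+d(\text{martingale}),
\end{equation}
where
\[
\mathcal{A}\Phi=\Phi_s+\tfrac12\Phi_{mm}+\tfrac12\chi\,(\Phi_{rr}-\Phi_{mm}).
\]

Let $\lambda$ be the measure on $[0,\infty)$ defined by $\lambda([0,t])=\E\ell_t=\E r_t$. Then $Y=Y'$ if and only if $\lambda=0$.

\subsection{Auxiliary results}

For $a>0$, let
\[
\phi_a(r)=a(r\wedge a)-\tfrac12(r\wedge a)^2 .
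\]
Then $0\leq\phi_a\leq a^2/2$, $\phi_a'(0)=a$ and $\phi_a''=-1_{[0,a]}$ a.e. By the It\^o--Tanaka formula, (\ref{ito}) holds for $\Phi=\phi_a(r)$ as well.

\begin{lemma}\label{density}
Let $\lambda_a(s)=(2a)^{-1}\PP(\chi_s=1,\,r_s\leq a)$.

Then $\lambda$ is absolutely continuous, and $\int_A\lambda_a(s)\,ds\to\lambda(A)$ as $a\to0$ for every bounded Borel set $A$.
\end{lemma}

\begin{proof}
If $\chi_s=1$ and $r_s\leq a$, then $|Y_s-f(s)|\leq2a$. Hence $\lambda_a(s)\leq s^{-1/2}$. Formula (\ref{ito}) with $\Phi=\phi_a(r)$ gives
\[
0\leq\lambda([0,t])-\int_0^t\lambda_a(s)\,ds=a^{-1}\E\phi_a(r_t)\leq a/2 .
\]
So the convergence holds for intervals, and $\lambda(ds)\leq s^{-1/2}ds$. For a general $A$, approximate it by finite unions of intervals with respect to the measure $s^{-1/2}ds$.
\end{proof}

In the next lemma the excursions of $r$ are weighted according to their starting times. This is an instance of the balayage formula of Az\'ema and Yor (\cite{RY}, Chapter VI, \S4).

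\begin{lemma}\label{bal}
Let $t>0$, and let $k$ be a bounded Borel function on $[0,\infty)$. Then:

\emph{(i)} $\E[k(\gamma_t)r_t]=\int_0^tk\,d\lambda$;

\emph{(ii)} if $k\geq0$ and $a>0$, then
\[
\E\int_0^tk(\gamma_s)\chi_s1_{\{r_s\leq a\}}ds\leq2a\int_0^tk\,d\lambda ;
\]

\emph{(iii)} if $k$ vanishes in a neighborhood of $t$, then for every $z\in\mathbf{R}$
\[
\E\big[k(\gamma_t);V_t\leq z<U_t\big]=2\int_0^tk(s)\,p_{t-s}(z-f(s))\,\lambda(ds).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be as in (\ref{ito}) with $\Phi(s,m,0)=0$, and let $S_s=\Phi(s,m_s,r_s)$. We claim that
\begin{equation}\label{balf}
\E[k(\gamma_t)S_t]=\E\int_0^tk(\gamma_s)\mathcal{A}\Phi\,ds+\int_0^tk(s)\Phi_r(s,f(s),0)\,\lambda(ds).
\end{equation}
First let $k=1_{[0,u]}$ and $d_u=\inf\{s>u:\ r_s=0\}$. Since $S$ vanishes on $\{r=0\}$, we have $k(\gamma_t)S_t=S_{t\wedge d_u}$. Also, $k(\gamma_s)=1_{\{s\leq d_u\}}$ for $s\neq d_u$. So (\ref{balf}) follows from (\ref{ito}) and (\ref{supp}). The monotone class theorem extends it to all $k$.

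Taking $\Phi=r$ gives (i), and taking $\Phi=\phi_a(r)\geq0$ gives (ii). For (iii), let $\varphi$ be smooth with compact support and
\[
\Phi(s,m,r)=\int_{m-r}^{m+r}(p_{t-s}*\varphi)(z)\,dz .
\]
Then $\Phi_{rr}=\Phi_{mm}$, $\mathcal{A}\Phi=0$ and $\Phi_r(s,m,0)=2(p_{t-s}*\varphi)(m)$. Thus the two sides of (iii) have the same integral against $\varphi$. Both are continuous in $z$, so they are equal.
\end{proof}

The first of our two main estimates controls the increments of $f$ which are at most of diffusive size.

\begin{lemma}\label{double}
For all $t>0$ and $z\in\mathbf{R}$,
\begin{equation}\label{dl}
\int_0^t\big|p'_{t-s}(z-f(s))\big|\,\lambda(ds)\leq p_t(z-y).
\end{equation}
Moreover, for $\lambda$-almost every $t$ and every $L>0$,
\begin{equation}\label{near}
\int_0^1|g_t(u)|\,1_{\{|g_t(u)|\leq L\sqrt{u}\}}\frac{du}{u^{3/2}}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $|k|\leq1$, and let $F(z)$ be the common value of the two sides in Lemma \ref{bal}(iii). The left-hand side shows that, for $z<z'$,
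\[
|F(z')-F(z)|\leq\PP(z<V_t\leq z')+\PP(z<U_t\leq z')=2\PP(z<Y_t\leq z').
\]
Differentiating the right-hand side, we get
\[
\Big|\int_0^tk(s)\,p'_{t-s}(z-f(s))\,\lambda(ds)\Big|\leq p_t(z-y).
\]
For fixed $z$, choose $k(s)=\sgn\big(p'_{t-s}(z-f(s))\big)1_{s<t-\varepsilon}$ and let $\varepsilon\to0$. This proves (\ref{dl}).

Now put $z=f(t)$ in (\ref{dl}) and integrate over $t\in(0,T+1)$. We obtain
\[
\int_0^T\int_0^1|p'_u(g_s(u))|\,du\,\lambda(ds)\leq\sqrt{T+1}.
\]
Since $|p'_u(x)|\geq c(L)|x|u^{-3/2}$ for $|x|\leq L\sqrt{u}$, (\ref{near}) follows.
\end{proof}

The second estimate controls the large increments. For $M,r>0$, let
\[
N_M(s,r)=r^{-3}\,\big|\{0<v\leq1\wedge Mr^2:\ |g_s(v)|>2r+\sqrt{v}\}\big| ,
\]
and let $N_M(s,0)=0$.

\begin{lemma}\label{mono}
For all $T,M>0$,
\[
\E\int_0^T\chi_s\,N_M(s,r_s)\,ds<\infty .
\]
\end{lemma}

\begin{proof}
For $\varepsilon>0$ and $s\leq T$, let
\[
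G(s,z)=\int_s^{T+1}p_{u-s+\varepsilon}(z-f(u))\,du,\qquad
\Phi(s,m,r)=\frac12\int_{-1}^1G(s,m+\eta r)\,d\eta .
\]
Then $0\leq\Phi\leq\sqrt{T+1}$, $\Phi_r(s,m,0)=0$ and
\[
G_s+\tfrac12G_{zz}=-p_\varepsilon(z-f(s))
\]
at the continuity points of $f$. Formula (\ref{ito}) applies to $\Phi$, as is seen by approximating $f$ a.e.\ by continuous functions in the definition of $G$. Therefore
\begin{equation}\label{low}
\E\int_0^T\mathcal{A}\Phi\,ds\geq-\sqrt{T+1}.
\end{equation}
We have $\Phi_{rr}-\Phi_{mm}=-\frac12\int_{-1}^1(1-\eta^2)G_{zz}(s,m+\eta r)\,d\eta$. Hence
\[
\mathcal{A}\Phi=-\frac12\int_{-1}^1p_\varepsilon(m+\eta r-f(s))\,d\eta
+\chi\int_0^{T+1-s}\kappa_r\big(v+\varepsilon,f(s+v)-m\big)\,dv .
\]

If $\chi=1$, then $r>0$ and $|f(s)-m|\leq r$. In this case $|g_s(v)|\geq2r+\sqrt{v+\varepsilon}$ implies $|f(s+v)-m|\geq r+\sqrt{v+\varepsilon}$. By Lemma \ref{kernel}(i) and (iii),
\begin{equation}\label{up}
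\mathcal{A}\Phi\leq\mathcal{R}-\chi\int_0^1\kappa_r(v+\varepsilon,0)\,1_{\{|g_s(v)|\geq2r+\sqrt{v+\varepsilon}\}}\,dv,
\end{equation}
where
\[
\mathcal{R}=\frac{\chi}{2}\int_{-1}^1(1-\eta^2)p_\varepsilon(\eta r)\,d\eta-\frac12\int_{-1}^1p_\varepsilon(m+\eta r-f(s))\,d\eta .
\]

We show that
\begin{equation}\label{rest}
\mathcal{R}\leq e^2\big[p_\varepsilon(U-f(s))+p_\varepsilon(V-f(s))\big].
\end{equation}
If $\chi=0$, then $\mathcal{R}\leq0$. If $\chi=1$ and $r\leq\sqrt{\varepsilon}$, then $|U-f(s)|\leq2\sqrt{\varepsilon}$ and
\[
\mathcal{R}\leq p_\varepsilon(0)\leq e^2p_\varepsilon(U-f(s)).
\]
If $\chi=1$ and $r>\sqrt{\varepsilon}$, then $V\leq f(s)<U$, and the Gaussian tail bound gives
\[
\mathcal{R}\leq\frac{1}{2r}\Big(1-\int_V^Up_\varepsilon(z-f(s))\,dz\Big)
\leq\frac{e^{-(U-f(s))^2/2\varepsilon}+e^{-(V-f(s))^2/2\varepsilon}}{4\sqrt{\varepsilon}} .
\]
This proves (\ref{rest}).

The expectation of the right-hand side of (\ref{rest}) at time $s$ equals $2e^2p_{s+\varepsilon}(f(s)-y)\leq e^2s^{-1/2}$. Combining (\ref{low}) and (\ref{up}) and using Fatou's lemma as $\varepsilon\to0$, we get
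\[
\E\int_0^T\chi_s\int_0^1\kappa_{r_s}(v,0)\,1_{\{|g_s(v)|>2r_s+\sqrt{v}\}}\,dv\,ds\leq\sqrt{T+1}+2e^2\sqrt{T}.
\]
It remains to apply Lemma \ref{kernel}(ii).
\end{proof}

\subsection{Proof of Theorem \protect\ref{thU}}

We prove that, for every cadlag $f$,
\begin{equation}\label{goal}
D_f(t)<\infty\qquad\text{for }\lambda\text{-almost every }t .
\end{equation}
Since $\lambda$ is absolutely continuous, the assumption of the theorem then gives $\lambda=0$, that is, $Y=Y'$. The solution is strong by Remark \ref{rem}(b).

Let
\[
S_j(t)=\{u\in I_j:\ |g_t(u)|\leq3\sqrt{u}\},\qquad\theta_j(t)=|S_j(t)|/h_j .
\]

\medskip
$1^0$. \emph{For $\lambda$-almost every $t$, $\theta_j(t)\geq1/2$ for infinitely many $j$.}

Otherwise there are $T$, $j_0$ and a Borel set $A\subset[0,T]$ such that $\lambda(A)>0$ and $\theta_j<1/2$ on $A$ for all $j\geq j_0$. Let $j\geq j_0$ be even, $a=\sqrt{h_j}$, $s\in A$ and $a/2<r\leq a$. For $v\in I_j$ we have $v\leq1\wedge8r^2$ and $2r+\sqrt{v}\leq3\sqrt{v}$. Hence
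\[
N_8(s,r)\geq a^{-3}h_j(1-\theta_j(s))\geq\frac{1}{2a}.
\]
The intervals $(a/2,a]$ corresponding to different even $j$ are disjoint. By Lemma \ref{mono}, the sum over these $j$ of the numbers
\[
\frac{1}{2a}\int_A\PP(\chi_s=1,\ a/2<r_s\leq a)\,ds=\int_A\big(\lambda_a-\tfrac12\lambda_{a/2}\big)ds
\]
is finite. By Lemma \ref{density}, these numbers tend to $\lambda(A)/2>0$, a contradiction.

\medskip
$2^0$. \emph{For $\lambda$-almost every $t$,}
\begin{equation}\label{step2}
\sum_{j\geq4:\ \theta_j(t)\geq1/2}\big[(1-\theta_{j-2}(t))+(1-\theta_{j-3}(t))\big]<\infty .
\end{equation}

Fix $T$ and $j\geq4$. Let $k\geq0$ be a bounded Borel function which vanishes outside $\{t\leq T:\ \theta_j(t)\geq1/2\}$. For each $s$, apply Lemma \ref{bal}(iii) at time $s$, with $z=f(s)$ and the weight $t\mapsto k(t)1_{\{s-t\in S_j(t)\}}$. Integrating over $s$, we get
\begin{align*}
\E\int_0^{T+1}k(\gamma_s)1_{\{s-\gamma_s\in S_j(\gamma_s)\}}\chi_s\,ds
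&=2\int k(t)\int_{S_j(t)}p_u(g_t(u))\,du\,\lambda(dt)\\
&\geq c_0\sqrt{h_j}\int k\,d\lambda ,
\end{align*}
where $c_0=e^{-9/2}/(2\sqrt{\pi})$. Put $K=6/c_0$. By Lemma \ref{bal}(ii),
\[
\E\int_0^{T+1}k(\gamma_s)\chi_s1_{\{r_s\leq\sqrt{h_j}/K\}}ds\leq\frac{2\sqrt{h_j}}{K}\int k\,d\lambda .
\]
By Markov's inequality and Lemma \ref{bal}(i),
\[
\E\int_0^{T+1}k(\gamma_s)1_{\{s-\gamma_s\in I_j\}}1_{\{r_s>K\sqrt{h_j}\}}ds\leq\frac{\sqrt{h_j}}{K}\int k\,d\lambda .
\]
Therefore the events
\[
\Omega_j(s)=\big\{\chi_s=1,\ s-\gamma_s\in S_j(\gamma_s),\ \sqrt{h_j}/K<r_s\leq K\sqrt{h_j}\big\}
\]
satisfy
\begin{equation}\label{clock}
\E\int_0^{T+1}k(\gamma_s)1_{\Omega_j(s)}\,ds\geq\frac{c_0}{2}\sqrt{h_j}\int k\,d\lambda .
\end{equation}

Let $L=K+5$, $M=16K^2$ and
\[
\beta_j(t)=h_j^{-1}\big|\{u\in(4h_j,16h_j]:\ |g_t(u)|>L\sqrt{u}\}\big| .
\]
On $\Omega_j(s)$, put $t=\gamma_s$, take a point $u$ of the set defining $\beta_j(t)$, and let $v=t+u-s$. Then $0<v\leq16h_j\leq1\wedge Mr_s^2$ and
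\[
|g_s(v)|\geq|g_t(u)|-|g_t(s-t)|>(2L-3\sqrt2)\sqrt{h_j}>(2K+4)\sqrt{h_j}\geq2r_s+\sqrt{v}.
\]
Thus
\[
N_M(s,r_s)\geq K^{-3}h_j^{-1/2}\beta_j(\gamma_s)\qquad\text{on }\Omega_j(s).
\]
For fixed $s$ the events $\Omega_j(s)$ are disjoint, because the intervals $I_j$ are. Using (\ref{clock}) with $k=\beta_j1_{\{\theta_j\geq1/2\}}1_{[0,T]}$ and then Lemma \ref{mono}, we obtain
\[
\int_0^T\sum_{j\geq4}\beta_j1_{\{\theta_j\geq1/2\}}\,d\lambda\leq\frac{2K^3}{c_0}\,\E\int_0^{T+1}\chi_sN_M(s,r_s)\,ds<\infty .
\]
On the other hand, by (\ref{near}), for $\lambda$-almost every $t$
\[
\sum_{j\geq1}h_j^{-1}\big|\{u\in I_j:\ 3\sqrt{u}<|g_t(u)|\leq L\sqrt{u}\}\big|<\infty .
\]
Since $(4h_j,16h_j]=I_{j-2}\cup I_{j-3}$, the last two bounds give (\ref{step2}).

\medskip
$3^0$. Fix $t$ for which (\ref{near}) and the assertions of $1^0$ and $2^0$ hold, and let $\mathcal{J}=\{j:\ \theta_j(t)\geq1/2\}$. By (\ref{step2}), there is $j_0$ such that $j\in\mathcal{J}$ and $j\geq j_0$ imply $j-2\in\mathcal{J}$ and $j-3\in\mathcal{J}$. The set $\mathcal{J}$ is infinite, and every integer greater than $1$ is a sum of twos and threes. So $\mathcal{J}$ contains all $j\geq j_0$, and (\ref{step2}) shows that $\sum_j(1-\theta_j(t))<\infty$. Finally,
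\[
D_f(t)\leq\int_0^1|g_t(u)|\,1_{\{|g_t(u)|\leq3\sqrt{u}\}}\frac{du}{u^{3/2}}+\sum_{j\geq1}(1-\theta_j(t))<\infty .
\]
This proves (\ref{goal}) and Theorem \ref{thU}.

\section{Non-random perturbation. Absence of strong solutions}

Both parts of Theorem \ref{thN} are special cases of the following statement. Its proof reflects the last excursion of $Y$ from the graph of $f$. This changes the endpoint of $Y$ substantially and leaves $W$ almost unchanged.

\begin{proposition}\label{flip}
Let $C_0\geq1$, and let $A_0\subset(0,\infty)$ be a Borel set of positive measure. Assume that $b_t(u)$ is Borel on $A_0\times[0,1]$ and that, for each $t\in A_0$, the function $b_t$ is cadlag and satisfies \emph{(\ref{slow})},
\[
b_t\geq|g_t|\qquad\text{and}\qquad\int_0^1b_t(u)u^{-3/2}du<\infty .
\]

Then, for every $y$, equation \emph{(\ref{eqY})} has no strong solution.
\end{proposition}

\begin{proof}
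Let $\varepsilon_0$ be given by Lemma \ref{barrier}. Choose $\delta\in(0,1/2]$ and a compact set $A\subset A_0$ of positive measure and of diameter at most $\delta/2$ such that
\[
\int_0^{2\delta}b_t(u)u^{-3/2}du\leq\varepsilon_0,\qquad t\in A .
\]
Put $T=\min A+\delta$, and let $\rho$ be given by Lemma \ref{barrier}.

We work on $C[0,T]$ with the Wiener measure started at $y$. Let $Y$ be the coordinate process and $W=\int\sgn(Y-f)\,dY$. Suppose that a strong solution exists. By Remark \ref{rem}(b), $Y_T=F(W)$ a.s.\ for a Borel function $F$ on $C[0,T]$.

For $0<h\leq\delta/4$, let $t_1=\min A$ and $t_{k+1}=\min\big(A\cap[t_k+h,\infty)\big)$, as long as this set is non-empty. We get $n$ points, and $n\geq|A|/h$ because the intervals $[t_k,t_k+h)$ cover $A$. Let $\Gamma_k$ be the event that
\begin{gather*}
|Y_{t_k}-f(t_k)|\leq\sqrt{h},\qquad Y_T-Y_{t_k}\geq\rho,\\
Y_{t_k+u}-Y_{t_k}>2\sqrt{h}+|g_{t_k}(u)|\quad\text{for all }u\in[h,T-t_k].
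\end{gather*}
The first condition has probability at least $c\sqrt{h}$, since $f$ is bounded on $A$ and $\min A>0$. By independence of increments and Lemma \ref{barrier}, $\PP(\Gamma_k)\geq ch$. Hence
\begin{equation}\label{mass}
\sum_{k=1}^n\PP(\Gamma_k)\geq c_1,
\end{equation}
where $c_1>0$ does not depend on $h$.

Let $\Theta_k$ be the map which keeps a path on $[0,t_k]$ and replaces $Y_s$ by $2Y_{t_k}-Y_s$ for $s\geq t_k$. It is a measure preserving involution. On $\Gamma_k$ we have
\begin{equation}\label{sides}
Y_s-f(s)>\sqrt{h},\qquad Y_s\circ\Theta_k-f(s)<-\sqrt{h}\qquad\text{for }s\in[t_k+h,T].
\end{equation}
Comparing this, at $s=t_l$ with $l>k$, with the first condition in $\Gamma_l$, we see that the events $\Gamma_k$ are pairwise disjoint. For the same reason the events $\Theta_k\Gamma_k$ are pairwise disjoint.

The processes $W$ and $W\circ\Theta_k$ coincide on $[0,t_k]$. By (\ref{sides}) and the local character of stochastic integrals, a.s.\ on $\Gamma_k$ they have the same increments on $[t_k+h,T]$. Let $\operatorname{osc}_h$ denote the modulus of continuity at $h$. Then, a.s.\ on $\Gamma_k$,
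\begin{equation}\label{close}
\sup_{s\leq T}|W_s-W_s\circ\Theta_k|\leq\operatorname{osc}_h(W)+\operatorname{osc}_h(W\circ\Theta_k),\qquad
|Y_T-Y_T\circ\Theta_k|\geq2\rho .
\end{equation}

Bounded Lipschitz functions on $C[0,T]$ are dense for convergence in probability. Choose such a function $F_0$, with a Lipschitz constant $\Lambda\geq1$, so that
\[
\PP(|Y_T-F_0(W)|>\rho/2)\leq c_1/8 .
\]
Then take $h$ so small that the event
\[
\mathcal{B}=\{|Y_T-F_0(W)|>\rho/2\}\cup\{\operatorname{osc}_h(W)>\rho/(4\Lambda)\}
\]
has probability at most $c_1/4$. If neither $\omega\in\Gamma_k$ nor $\Theta_k\omega$ is in $\mathcal{B}$, then the first inequality in (\ref{close}) gives $|Y_T(\omega)-Y_T(\Theta_k\omega)|\leq3\rho/2$, contrary to the second. Therefore
\[
\PP(\Gamma_k)\leq\PP(\Gamma_k\cap\mathcal{B})+\PP(\Theta_k\Gamma_k\cap\mathcal{B}).
\]
Summing over $k$, we get $\sum\PP(\Gamma_k)\leq2\PP(\mathcal{B})\leq c_1/2$. This contradicts (\ref{mass}).
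\end{proof}

\begin{proof}[Proof of Theorem \ref{thN}]
In case (i), apply Proposition \ref{flip} with the non-decreasing functions $b_t(u)=\sup_{v\leq u}|g_t(v)|$.

In case (ii), let $A_0\subset(0,T)$ be a set of positive measure on which $D_f<\infty$, and let $C_0\geq1$ be a H\"older constant of $f$ on $[0,T+1]$. Then $b_t=|g_t|$ satisfies (\ref{slow}), and $b_t(u)\leq C_0(|g_t(u)|\wedge\sqrt{u})$. So Proposition \ref{flip} applies again.

In both cases pathwise uniqueness fails by Remark \ref{rem}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) By Fatou's lemma, $D_f(t)$ is lower semicontinuous in $(f,t)$. Hence the sets
\[
\mathcal{U}_n=\Big\{f\in C[0,\infty):\ \inf_{t\leq n}D_f(t)>n\Big\}
\]
are open. By Theorem \ref{thU}, $\bigcap_n\mathcal{U}_n\subset\mathcal{H}$. By Baire's theorem, it suffices to show that each $\mathcal{U}_n$ is dense.

Let $f$ be Lipschitz with constant $\Lambda$, and let $\varphi(t)=\varepsilon\cos Nt$ with $0<\varepsilon<1$. For every $t$, the inequality $|\varphi(t+u)-\varphi(t)|\geq\varepsilon/2$ holds on at least one third of each period in $u$. Since $\varepsilon/2\geq\sqrt{u}$ for $u\leq\varepsilon^2/4$, we have
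\[
D_{f+\varphi}(t)\geq D_\varphi(t)-2\Lambda\geq\frac13\sum_{1\leq i\leq N\varepsilon^2/(8\pi)}\frac1i-2\Lambda .
\]
So $f+\varphi\in\mathcal{U}_n$ for large $N$, and $\mathcal{U}_n$ is dense.

(b) We have
\[
\sup_{v\leq u}|g_t(v)|\leq\sum_n|a_n|10^{-n}\min(2,100^nu)\leq C\sqrt{u}.
\]
Integrating the middle expression against $u^{-3/2}du$ gives $D_f^*(t)\leq C\sum|a_n|$. So $f\notin\mathcal{H}$ if $\sum|a_n|<\infty$, by Theorem \ref{thN}.

For the converse, let $L_n=2\pi\,100^{-n}$ and consider the Fourier coefficient
\[
L_n^{-1}\int_0^{L_n}g_t(u)\,e^{-i100^nu}\,du .
\]
The constant $f(t)$ and the terms of the series with index $l>n$ contribute zero. The $n$-th term contributes a number of modulus $|a_n|10^{-n}/2$. A term with $l<n$ has Lipschitz constant $|a_l|10^l$, so, by integration by parts, it contributes at most $2|a_l|10^{l-2n}$. Hence
\[
\frac{|a_n|}{2}\leq\frac{10^n}{L_n}\int_0^{L_n}|g_t(u)|\,du+2\sum_{l<n}10^{l-n}|a_l| .
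\]
Summing over $n\leq N$ and using $|g_t(u)|\leq C\sqrt{u}$, we get
\[
\Big(\frac12-\frac29\Big)\sum_{n\leq N}|a_n|\leq C\int_0^1|g_t(u)|u^{-3/2}du\leq CD_f(t).
\]
If $\sum|a_n|=\infty$, then $D_f(t)=\infty$ for every $t$, and Theorem \ref{thU} applies.
\end{proof}

\section{Random perturbation}

We now return to equation (\ref{eqX}). First we reduce it to a test at time zero.

\begin{proposition}\label{reduce}
Let $Z$ be a cadlag process with stationary increments and $Z_0=0$.

\emph{(i)} If $D_Z(0)=\infty$ a.s., then \emph{(\ref{eqX})} has a strong solution and pathwise uniqueness holds.

\emph{(ii)} If $D_Z^*(0)<\infty$ a.s., then \emph{(\ref{eqX})} has no strong solution.
\end{proposition}

\begin{proof}
By stationarity of increments and Fubini's theorem, almost every path $f=-Z$ satisfies the assumption of Theorem \ref{thU} in case (i), and condition (i) of Theorem \ref{thN} in case (ii).

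Let $X$ solve (\ref{eqX}) and $Y=X-Z$. Then $X_{s-}=Y_s+Z_s$ for all but countably many $s$, and $W$ is a Wiener process for $(\mathcal{F}_t\vee\sigma(Z))$. So, under a regular conditional distribution given $Z$, the pair $(Y,W)$ solves (\ref{eqY}) with $f=-Z$, for almost every path of $Z$. The same is true jointly for two solutions. This gives pathwise uniqueness in case (i). A strong solution of (\ref{eqX}) would give a strong solution of (\ref{eqY}) for almost every path, which proves (ii).

To construct a strong solution in case (i), take a Wiener process $Y$ started at $x$ and independent of $Z$, and put
\[
W_t=\int_0^t\sgn(Y_s+Z_{s-})\,dY_s,\qquad X=Y+Z .
\]
Then $(X,W,Z)$ is a solution in the filtration generated by $(Y,Z)$. By Theorem \ref{thU}, the conditional law of $Y_t$ given $Z$ and $W|_{[0,t]}$ is a point mass. The pair $(Y,W)|_{[0,t]}$ is conditionally independent of $Z$ given $Z|_{[0,t]}$. So this conditional law depends only on $(W,Z)|_{[0,t]}$, and the solution is strong.
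\end{proof}

Below we write $Z_s^*=\sup_{u\leq s}|Z_u|$.

\subsection{Proof of Theorem \protect\ref{thL}}

Let $Q=\operatorname{Re}\psi$. By the L\'evy--Khintchine formula, $Q(\xi)\leq C\xi^2$ for $\xi\geq1$.

\medskip
\emph{Sufficiency.} Assume (\ref{testL}). For $z\in\mathbf{R}$ and $a>0$ we have
\[
\int_{1/a}^\infty(1-\cos\xi z)\,\xi^{-2}d\xi\leq2(|z|\wedge a).
\]
Also, $1-\E\cos\xi Z_s\geq1-e^{-sQ(\xi)}$. Hence
\[
\E D_Z(0)\geq\frac12\int_1^\infty\frac{d\xi}{\xi^2}\int_{\xi^{-2}}^1\big(1-e^{-sQ(\xi)}\big)\frac{ds}{s^{3/2}} .
\]
Substituting $v=sQ(\xi)$ and using $Q(\xi)/\xi^2\leq C$, we see that the inner integral is at least $c\sqrt{Q(\xi)}-2$. So $\E D_Z(0)=\infty$.

The random variables
\[
\zeta_j=h_j^{-5/2}\int_{I_j}\int_{I_j}\big(|Z_s-Z_{s'}|\wedge\sqrt{h_j}\big)\,ds\,ds',\qquad j\geq1,
\]
are independent and take values in $[0,1]$. By the triangle inequality,
\[
\zeta_j\leq2^{5/2}\int_{I_j}\big(|Z_s|\wedge\sqrt{s}\big)\frac{ds}{s^{3/2}} .
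\]
On the other hand,
\[
\E\zeta_j=2h_j^{-5/2}\int_0^{h_j}(h_j-u)\,\E\big(|Z_u|\wedge\sqrt{h_j}\big)du
\geq\frac18\int_{I_{j+2}}\E\big(|Z_u|\wedge\sqrt{u}\big)\frac{du}{u^{3/2}} .
\]
Thus $\sum\E\zeta_j=\infty$. By the three series theorem, $\sum\zeta_j=\infty$ a.s., and so $D_Z(0)=\infty$ a.s. Proposition \ref{reduce}(i) applies.

\medskip
\emph{Necessity.} Assume that the integral in (\ref{testL}) is finite. We show that $D_Z^*(0)<\infty$ a.s. Removing the jumps larger than $1$ and a linear drift affects neither this property nor the assumption. So we may suppose that $Z$ is centered and $Q(\xi)\leq C\xi^2$ for all $\xi$.

Let $Z'$ be an independent copy of $Z$. By Jensen's inequality and L\'evy's maximal inequality for the symmetric process $Z-Z'$,
\[
\E Z_s^*\leq\E\sup_{u\leq s}|Z_u-Z'_u|\leq2\E|Z_s-Z'_s|=\frac4\pi\int_0^\infty\big(1-e^{-2sQ(\xi)}\big)\frac{d\xi}{\xi^2} .
\]
Since $\int_0^1(1-e^{-2sQ})s^{-3/2}ds\leq C\min(Q,\sqrt{Q})$, we obtain
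\[
\E D_Z^*(0)\leq C+C\int_1^\infty\frac{\sqrt{Q(\xi)}}{\xi^2}\,d\xi<\infty .
\]
By Proposition \ref{reduce}(ii), there is no strong solution. Theorem \ref{thL} is proved.

\subsection{Proof of Theorem \protect\ref{thG}}

\emph{Sufficiency.} Assume (\ref{testG}). We first show that
\begin{equation}\label{trunc}
\int_0^1\big(\sigma(s)\wedge\sqrt{s}\big)\frac{ds}{s^{3/2}}=\infty .
\end{equation}
If this integral were finite, then $|\{u\in(0,s):\ \sigma(u)>\sqrt{u}\}|=o(s)$ as $s\to0$. For each small $s$ there would be $u\in(0,s)$ with $\sigma(u)\leq\sqrt{u}$ and $\sigma(s-u)\leq\sqrt{s-u}$. As $\sigma$ is subadditive, this gives $\sigma(s)\leq2\sqrt{s}$. Then $\sigma(s)\leq2(\sigma(s)\wedge\sqrt{s})$ for small $s$, and the integral in (\ref{testG}) would be finite too. This proves (\ref{trunc}).

Now we use the argument of Jeulin's lemma \cite{Je}. Suppose that, for some $M$, the event $\Omega_0=\{D_Z(0)\leq M\}$ has probability $q>0$. Since $Z_s$ is Gaussian, $\PP(|Z_s|<q\sigma(s)/2)\leq q/2$. Hence
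\[
\E\big[|Z_s|\wedge\sqrt{s};\Omega_0\big]\geq\frac{q^2}{4}\big(\sigma(s)\wedge\sqrt{s}\big).
\]
Integrating against $s^{-3/2}ds$, we get a contradiction with (\ref{trunc}). So $D_Z(0)=\infty$ a.s., and Proposition \ref{reduce}(i) applies.

\medskip
\emph{Necessity.} Assume that the integral in (\ref{testG}) is finite. By continuity and dyadic chaining,
\[
\E Z_s^*\leq\sum_{k\geq0}\E\max_{1\leq i\leq2^k}\big|Z_{i2^{-k}s}-Z_{(i-1)2^{-k}s}\big|\leq C\sum_{k\geq0}\sqrt{k+1}\;\sigma(2^{-k}s).
\]
Therefore
\[
\E D_Z^*(0)\leq C\sum_{k\geq0}\sqrt{k+1}\;2^{-k/2}\int_0^1\frac{\sigma(s)}{s^{3/2}}\,ds<\infty ,
\]
and Proposition \ref{reduce}(ii) applies.

For a fractional Brownian motion, $\sigma(s)=s^H$, and (\ref{testG}) holds if and only if $H\leq1/2$. Theorem \ref{thG} is proved.

\end{document}
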